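\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\Tl}{\mathsf T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{On the reductive monoid associated to a subgroup of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a connected subgroup of a connected reductive group $G$, let $U$ be
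its unipotent radical, and let $\ov M$ be the closure of $M=K/U$ in
$\Spec k[G/U]$. For parabolic $K$, J.~Wang proved that $\ov M$ is a normal
reductive monoid and computed its Renner cone. We show that $\ov M$ is a
reductive monoid for every $K$, and we compute its cone. Our main result is
that, in good characteristic, $\ov M$ is normal whenever $K$ contains a maximal
torus of $G$. For $G$ of type $E_8$ we show that this fails in each bad
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
Let $G$ be a connected reductive group over a perfect field $k$ of
characteristic $p\ge0$. Let $K\subset G$ be a smooth connected closed subgroup
with unipotent radical $U$. The reductive group $M=K/U$ is a closed subvariety
of $G/U$. We write $\ov M$ for its closure in $\ov{G/U}:=\Spec k[G/U]$.

Suppose first that $K$ is parabolic. Then $\ov{G/U}$ is of finite type, by a
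theorem of Grosshans (see \cite{Gr}). In characteristic $0$, this variety and
the monoid $\ov M$ were described by Arzhantsev and Timashev \cite{AT}. Wang
\cite[Theorem 3.2.8, Corollary 3.2.9]{Wa} proved in every characteristic that
$\ov M$ is the normal monoid whose Renner cone is dual to the coroots of $U$.
His proof exhibits $\ov M$ as a retract of $\ov{G/U}$.

\subsubsection{}
Our aim is to remove the hypothesis that $K$ is parabolic. In general
$k[G/U]$ is not finitely generated, by Nagata's example. There is also no
retraction, as one sees by taking for $K$ a maximal torus of a semisimple group.
Nevertheless we prove the following.

\begin{thm}\label{thm:main}
(i) For every $K$, the scheme $\ov M$ is an algebraic monoid of finite type
with group of units $M$. Its Renner cone is given by \eqref{eq:cone} below.

(ii) Suppose that $K$ contains a maximal torus of $G$. Then the Renner cone is
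dual to the coroots of $U$. If $p$ is zero or a good prime for $G$, then
$\ov M$ is normal.

(iii) Let $G$ be split of type $E_8$ and let $p\in\{2,3,5\}$. There is a
subgroup $K$ containing a maximal torus for which $\ov M$ is not normal.
\end{thm}

Thus normality holds for all $G$ and all $K$ of maximal rank if and only if
$p\notin\{2,3,5\}$. The hypothesis on the rank cannot be dropped: without it
every reductive monoid over $\bar k$ occurs (Remark~\ref{rem:all}). For simple
groups other than $E_8$, we do not determine which bad primes give non-normal
monoids.

\subsubsection{}
Normality of $\ov M$ is an extension problem: one must find a given $M$-module
inside the $U$-invariants of some $G$-module. In characteristic $0$, extremal
weight vectors solve it at once. The substance of (ii) is in positive
characteristic, where one has to extend tilting modules.

We use Wang's theorem as an ingredient. The reduction to fundamental weights
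follows the pattern of Donkin's work on good filtrations \cite{Do1}; see also
\cite{vdK,HM}. Lemma~\ref{lem:split}, which eliminates further weights, is akin
to the elimination of redundant generators of $k[G/U]$ in \cite{AT}. The use of
instability in (i) is borrowed from the theory of observable subgroups, where
it is due to Bogomolov and Sukhanov; see \cite{Su,Gr}.

\subsection{Contents}
In \S\ref{sect:recall} we collect the results that we quote. In
\S\ref{sect:monoid} we prove that $\ov M$ is of finite type and compute its
cone. Normality is proved in \S\ref{sect:normal}, except for the groups of type
$E$, which occupy \S\ref{sect:E}. The counterexamples are in \S\ref{sect:bad}.

\subsection{Conventions}
The formation of $\ov M$ commutes with field extension, so we take $k$
algebraically closed. Subgroups are closed and smooth. Modules are rational and
finite-dimensional.

Let $T\subset G$ be a maximal torus, with root subgroups $U_\gamma$, and let
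$\g=\Lie G$. If $T$ normalizes a subgroup $H$, then $\Phi_H$ is the set of roots
of $H$. The unipotent radical of a parabolic $P$ is $U(P)$. For a weight $\nu$,
let $P_\nu$ be the parabolic whose roots satisfy
$\langle\nu,\gamma^\vee\rangle\ge0$, and let $L_\nu\supset T$ be its Levi
subgroup. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ of $G$ are
numbered as in Bourbaki. For a reductive group $M$ we write $W_M$ for the Weyl
group and $\varpi_i$ for the fundamental weights. The Weyl module and the
indecomposable tilting module of highest weight $\lambda$ are
$\Delta_M(\lambda)$ and $\Tl_M(\lambda)$.

\section{Recollections on monoids and tilting modules}\label{sect:recall}

\subsection{Reductive monoids}

\subsubsection{}\label{ss:renner}
A \emph{reductive monoid} is an irreducible affine algebraic monoid $N$ whose
group of units $M$ is reductive. Its \emph{Renner cone} $C$ is the rational cone
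spanned by the weights of its representations. Let $O_C\subset k[M]$ be the span
of the matrix coefficients of all $M$-modules with weights in $C$. Then
$\Spec O_C$ is the normalization of $N$; see \cite[Theorem 5.4]{Re} and
\cite[\S2]{Wa}.

We use the parabolic case in the following form.

\begin{thm}[{\cite[Lemma 3.1.4, Proposition 3.3.4]{Wa}}]\label{thm:wang}
Let $P$ be a parabolic with Levi subgroup $L$, and let $C_P$ be the cone dual to
the coroots of $U(P)$. Every $L$-module with weights in $C_P$ is isomorphic to
$V^{U(P)}$ for some $G$-module $V$.
\end{thm}

\subsection{Tilting modules}

\subsubsection{}
For the following facts see \cite[\S1]{Do2} and \cite[Chapter II.E]{Ja}.

(T1) Tensor products of tilting modules are tilting. If $\lambda$ is a maximal
weight of a tilting module, then $\Tl_M(\lambda)$ is a direct summand.

(T2) A module with weights in a convex $W_M$-stable set is a subquotient of a
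tilting module with weights in that set.

(T3) If $M_0$ is a standard Levi subgroup of $M$, the weight spaces of
$\Tl_M(\lambda)$ with weights in $\lambda+\ZZ\Phi_{M_0}$ add up to
$\Tl_{M_0}(\lambda)$.

\subsubsection{Simple Weyl modules}
Let $p>0$ and let $\Phi_M$ be irreducible, with Coxeter number $h$. The
\emph{level} $m$ of a dominant weight $\lambda$ is its value on the highest
coroot. The module $\Delta_M(\lambda)$ is simple in each of the following cases.

(S1) $m\le1$ or $m+h\le p+1$; see \cite[II.2.15, II.5.6]{Ja}.

(S2) $\Phi_M$ is simply laced, with roots of square length $2$, and $p$ divides
none of the numbers $\frac12(|\lambda+\rho|^2-|\mu+\rho|^2)$ with $\mu<\lambda$
dominant. This follows from the linkage principle \cite[II.6.13]{Ja}.

(S3) $\Phi_M=A_n$, $\lambda=m\varpi_s$ and $n+1<2(p-m+1)$. Indeed, the
coordinates of $\lambda+\rho$ form two runs of consecutive integers with $m$
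integers missing between them. A term of the sum formula \cite[II.8.19]{Ja}
vanishes unless it moves an element of each run into the gap, by a multiple of
$p$. This requires both runs to have length at least $p-m+1$.

(S4) $p\ne2$, $M$ is special orthogonal, and the coordinates of $\lambda$ lie in
$\{0,\pm1\}$. Indeed, for $p\neq 2$ the exterior powers of the natural module of
a symplectic or special orthogonal group are tilting, and in the orthogonal case
these Weyl modules are direct summands of them; see \cite[\S3.2]{HM}.

(S5) $\Phi_M=A_n$, $\lambda=2\varpi_1+\varpi_n$ and $p\nmid2(n+2)$. Indeed, if
$W$ is the natural module, contraction splits the tilting module
$S^2W\otimes W^*$ as $\Delta_M(\lambda)\oplus W$.

\section{The monoid associated to a connected subgroup}\label{sect:monoid}

\subsection{Tannakian description of $\ov M$}
By definition, $k[\ov M]$ is the image of the restriction map $k[G]^U\to k[M]$.

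\begin{lem}\label{lem:tann}
The algebra $k[\ov M]$ is spanned by the matrix coefficients of the $M$-modules
$V^U$, where $V$ runs over all $G$-modules. Hence $\ov M$ is a monoid scheme,
and its representations are the subquotients of the modules $V^U$.
\end{lem}
\begin{proof}
If $v\in V^U$ and $\xi\in V^*$, then $g\mapsto\xi(gv)$ lies in $k[G]^U$. Every
$f\in k[G]^U$ has this form: take for $V$ the span of its right translates, for
$v$ the function $f$, and for $\xi$ evaluation at $1$. So $k[\ov M]$ is a
subbialgebra of $k[M]$. Finally, the coefficients of a module $E$ lie in the
span of those of $E'$ exactly when $E$ is a subquotient of a sum of copies of
$E'$.
\end{proof}

\subsection{The Renner cone of $\ov M$}
Choose a maximal torus $S\subset K$ and identify it with its image in $M$. For a
Borel subgroup $B\subset G$ containing $S$, let $C_B$ be the cone spanned by the
restrictions to $S$ of the dominant characters of $B$. Only finitely many cones
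arise, because these Borel subgroups form finitely many orbits under the
centralizer of $S$.

\begin{thm}\label{thm:cone}
$\ov M$ is a reductive monoid with group of units $M$ and Renner cone
\begin{equation}\label{eq:cone}
C=\bigcup_{B\supset SU}C_B .
\end{equation}
\end{thm}
\begin{proof}
Let $C$ be the cone spanned by the weights of all $V^U$. These weights are
closed under addition. Highest weight vectors show that $C_B\subset C$ if
$B\supset SU$.

Conversely, let $0\neq v\in V^U$ have weight $\chi\ne0$. Then $v$ is unstable.
Let $\tau$ be an optimal cocharacter for $v$. Its parabolic $P$ contains the
stabilizer of the line $kv$ \cite{Ke}, and so it contains $SU$. Grade $V$ by
$\tau$, and let $r$ be maximal with $v\in V_{\ge r}$. By
\cite[Proposition 1.12]{RR}, there is a homogeneous polynomial $f$ of degree
$d>0$ on $V_{\ge r}/V_{>r}$ with $f(v)\ne0$ and $f(gx)=\eta(g)f(x)$ for $g\in P$,
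where $\eta$ is a dominant character of $P$. Hence $d\chi=\eta|_S$. So
$\chi\in C_B$ for any $B$ with $SU\subset B\subset P$. This proves
\eqref{eq:cone}, and shows that $C$ is finitely generated.

Choose $V$ so that the weights of $V^U$ span $C$ and so that $U$ is the
scheme-theoretic stabilizer of a vector of $V$. The latter is possible by
Chevalley's theorem, as $U$ has no nontrivial characters. Then $M$ embeds in
$\GL(V^U)$. Its closure $N$ in $\End(V^U)$ is a reductive monoid with cone $C$,
and
\[ k[N]\subset k[\ov M]\subset O_C\subset k[M]=k[N][{\det}^{-1}]. \]
Since $O_C$ is finite over $k[N]$ by \S\ref{ss:renner}, the theorem follows.
\end{proof}

\begin{rem}\label{rem:all}
Let $N$ be any reductive monoid, with units $M$. Embed it as a closed submonoid
of some $\End(E)$. Take $G=\SL(E\oplus k)$ and $K=M\ltimes\Hom(k,E)$. Then $G/U$
is the set of injective maps in $\Hom(E,E\oplus k)$, whose complement has
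codimension $2$. Hence $\ov M=N$.
\end{rem}

\subsubsection{Subgroups of maximal rank}
From now on $K\supset T$. We identify $M$ with the Levi subgroup of $K$
containing $T$. We often use the following facts about $\SL_2$. If a nonzero
vector of weight $\lambda$ is fixed by $U_\gamma$, then
$\langle\lambda,\gamma^\vee\rangle\ge0$, and in case of equality it is fixed by
$U_{-\gamma}$ too. An extremal vector of weight $\lambda$ in a Weyl $G$-module is
fixed by $U_\gamma$ whenever $\langle\lambda,\gamma^\vee\rangle\ge0$. Every
weight is extremal in some Weyl module, so we get:

\begin{prop}\label{prop:cone}
The weights of the modules $V^U$ are exactly the lattice points of the cone
$C=\{\lambda\mid\langle\lambda,\gamma^\vee\rangle\ge0\text{ for all }
\gamma\in\Phi_U\}$.
\end{prop}

\section{Normality in good characteristic}\label{sect:normal}

In this section and the next, $p$ is zero or good for $G$.

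\subsection{Extending tilting modules}

\subsubsection{}
A \emph{triple} $(M,H,\lambda)$ consists of a connected reductive subgroup
$M\supset T$ with a choice of positive roots, a subgroup $H$ generated by root
subgroups and normalized by $M$, and an $M$-dominant weight $\lambda$ with
$\langle\lambda,\gamma^\vee\rangle\ge0$ for all $\gamma\in\Phi_H$. It is
\emph{realized} in a $G$-module $V$ if $\Tl_M(\lambda)$ embeds in $V^H$.

\begin{thm}\label{thm:real}
Every triple is realizable.
\end{thm}

\begin{cor}
If $K\supset T$, then $\ov M$ is normal. An $M$-module is a subquotient of some
$V^U$ if and only if its weights lie in $C$.
\end{cor}
\begin{proof}
Apply the theorem with $H=U$. By (T2), Lemma~\ref{lem:tann} and
Proposition~\ref{prop:cone}, we get $k[\ov M]=O_C$.
\end{proof}

The proof of Theorem~\ref{thm:real} starts with four reductions.

\begin{lem}\label{lem:red}
The triple $(M,H,\lambda)$ is realizable in each of the following cases.

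(i) $\lambda=\lambda'+\lambda''$, where $(M,H,\lambda')$ and $(M,H,\lambda'')$
are realizable triples.

(ii) $M=M_1M_2$, where $M_2$ is a simple factor whose Weyl module of highest
weight $\lambda$ is simple, $M_1$ is generated by $T$ and the other factors, and
$(M_1,HU_2,\lambda)$ is realizable. Here $U_2$ is the positive maximal unipotent
subgroup of $M_2$.

(iii) $MH$ lies in a parabolic $P$ with Levi subgroup $L\supset M$, and
$(M,H\cap L,\lambda)$ is realized in an $L$-module with weights in $C_P$.

(iv) $MH$ is a parabolic subgroup of a reductive subgroup $G'\subset G$, and
$\lambda$ is nontrivial on each simple factor of $M$.
\end{lem}
\begin{proof}
Part (i) follows from (T1), and (iii) from Theorem~\ref{thm:wang}.

In (ii), a copy of $\Tl_{M_1}(\lambda)$ in $V^{HU_2}$ consists of highest weight
vectors for $M_2$. It therefore gives an $M$-map from
$\Tl_M(\lambda)=\Tl_{M_1}(\lambda)\otimes\Delta_{M_2}(\lambda)$ to $V^H$. As the
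second factor is simple, the kernel has the form
$N\otimes\Delta_{M_2}(\lambda)$, and so it is zero.

In (iv), the Levi subgroup of $MH$ is the product of $M$ and of simple factors
lying in $H$, on which $\lambda$ is trivial. Let these factors act trivially on
$\Tl_M(\lambda)$, and apply Theorem~\ref{thm:wang} to $G'$. Since $G/G'$ is
affine, every $G'$-module embeds in a $G$-module \cite[\S2]{Gr}.
\end{proof}

\subsubsection{Reduced triples}\label{ss:reduced}
We may replace $G$ by a central cover, since the kernel of the cover acts
semisimply on every module. Taking tensor products, we may thus assume that $G$
is simple and simply connected. We argue by induction on $|\lambda|$, for all
$M$ and $H$ at once.

Write $\lambda$ as a sum of fundamental weights of a chamber containing it. Each
summand is non-negative on every coroot on which $\lambda$ is. By (i), we may
assume that $\lambda$ is conjugate to a fundamental weight. If $M=T$, an extremal
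vector realizes the triple. So by (ii) we may assume that $M\ne T$ and that
\emph{the Weyl module of highest weight $\lambda$ is reducible for each simple
factor of $M$}. We call such a triple \emph{reduced}. Its existence forces $p>0$,
and $\lambda$ has level at least $2$ on each factor.

Three kinds of reduced triple are covered by (iv).
\begin{itemize}
\item If $M$ is semisimple, then $W_M\lambda$ spans the weight space and has sum
zero, so $H=1$.
\item If $H$ centralizes the derived group of $M$, enlarge $H$ by all $U_\gamma$
that centralize this group and have $\langle\lambda,\gamma^\vee\rangle\ge0$.
\item Suppose that $M$ is a maximal Levi subgroup, for a simple root with
coefficient at most $2$ in the highest root. The pieces $\g_{\pm1},\g_{\pm2}$ of
the associated grading are simple $M$-modules or zero. So $MH$ is parabolic in
$M$, in $G$, or in the subgroup of even degrees.
\end{itemize}

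\subsection{Classical groups}
A minuscule weight has level at most $1$, which disposes of type $A$ and of spin
weights. So $p\ne2$, the group $G$ is $\Sp(Y)$ or $\mathrm{Spin}(Y)$, and the
coordinates of $\lambda$ lie in $\{0,\pm1\}$. Call $(\lambda,\xi)\in\{0,\pm1\}$
the \emph{value} of a weight $\xi$ of $Y$.

By (S4), $M$ has no orthogonal factor. Thus $Y$ is a direct sum of weight lines,
of pairs $W\oplus W^*$ for the factors $\SL(W)$ of $M$, and of spaces $W=W^*$ for
the factors $\Sp(W)$. Both values $1$ and $-1$ occur in each $W$. Write
$Y=Y^1\oplus Y^0\oplus Y^{-1}\oplus Y'$, where $Y^i$ is the sum of the lines of
value $i$ and $Y'$ is the sum of the other summands. Let $P$ be the stabilizer
of $Y^1$.

Let $\gamma=\xi-\xi'$ be a root of $H$, with $\xi$ a weight of $Y'$, say of $W$.
Recall that $\lambda$ is non-negative on $W_M\gamma$. So $\gamma\notin\Phi_M$,
and $\xi'$ is not a weight of $W$. If $\xi'$ were a weight of $W^*\ne W$, the
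values on $W$ would be $(1,\dots,1,-1)$. The corresponding Weyl module $S^2W^*$
is simple, which is excluded. Thus $W_M$ moves $\xi$ and $\xi'$ independently.
This forces $\xi'$ to be a weight of $Y^{-1}$, so $\gamma$ is a root of $U(P)$.

The other roots of $H$ are differences of weights of lines, and they lie in $P$.
It follows that $H\subset P$, and that its image in the Levi subgroup $L$ acts
trivially on $Y'$ and on $\det Y^1$. Let $j$ be the number of weights of $Y'$ of
value $1$. Then $\lambda$ is a weight of maximal length in the tilting $M$-module
$\det Y^1\otimes\ext^jY'$. This is contained in the $L$-module
$\det Y^1\otimes\ext^j(Y'\oplus Y^0)$, whose weights lie in $C_P$. Now apply (T1)
and Lemma~\ref{lem:red}(iii).

\subsection{Types $G_2$ and $F_4$}
Here $p\ge5$. In $G_2$ all levels are at most $3$, so a reduced triple has $M$
semisimple by (S1).

In $F_4$ all levels are at most $4$. By \S\ref{ss:reduced} we may assume that
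$\Phi_M$ has rank at most $3$ and is not $B_3$ or $C_3$. Then (S1) leaves only
$p=5$, with $\Phi_M=A_2$ and $m=4$, or $\Phi_M\in\{A_3,B_2\}$ and $m\ge3$. So
$\lambda$ is conjugate to $(2,1,1,0)$ or $\frac12(3,1,1,1)$, and
$\langle\lambda,\gamma^\vee\rangle\le3$ for long roots $\gamma$.

If $\Phi_M=A_2$, its roots are short. Each simple summand of $\g/\Lie M$ of
dimension greater than one has dimension $6$, and contains two long roots whose
pairings with $\lambda$ differ by $4$. So it does not lie in $\Lie H$.

If $\Phi_M=A_3$, we may take it to be $D_3$ on the first three coordinates. Then
$\lambda$ is $(2,1,\pm1,0)$ or $(2,1,0,\pm1)$, and
$\Phi_H\subset\{\pm\epsilon_4\}$.

If $\Phi_M=B_2$, we may place it on the first two coordinates, with $\lambda$
equal to $(2,1,1,0)$, $\frac12(3,1,1,1)$ or $(2,0,1,1)$. For the first two
weights, $\Phi_H\subset\{\pm\epsilon_3\pm\epsilon_4\}$.

In all these cases $H$ centralizes the derived group of $M$. For
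$\lambda=(2,0,1,1)$, we may enlarge $H$ so that its roots are
$\frac12(\pm1,\pm1,1,1)$, $\epsilon_3+\epsilon_4$ and
$\pm(\epsilon_3-\epsilon_4)$. Then $MH$ is parabolic in a subgroup of type
$C_3A_1$, and Lemma~\ref{lem:red}(iv) applies.

\section{Groups of type $E$}\label{sect:E}

A triple for the derived group of a Levi subgroup of $G$ extends to a triple for
$G$, and a realization of the latter restricts to one of the former. So it
suffices to treat $E_8$ with $p\ge7$, and $E_7$ with $p=5$.

Let $(M,H,\lambda)$ be reduced, and assume Theorem~\ref{thm:real} for shorter
weights. By \S\ref{ss:reduced}, we may assume that $M$ is not semisimple, and
that $\Phi_M$ is not $D_7$ or $E_7$ in $E_8$, nor $A_6$, $D_6$ or $E_6$ in $E_7$.

\subsection{Splitting a fundamental weight}

\subsubsection{Notation}
Roots have square length $2$. Choose a base of $\Phi_G$ with $\lambda=\omega_i$.
The \emph{degree} of a vector is its inner product with $\lambda$. Put
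$L=L_\lambda$. Let $\lambda_M$ be the restriction of $\lambda$ to the derived
group of $M$, and let $\Phi_M^\perp$ be the set of roots orthogonal to $\Phi_M$.
We enlarge $H$ so that
\[ \Phi_H=\{\gamma\mid\text{all roots in }W_M\gamma\text{ have degree}\ge0\}. \]
This set is closed. The group $H$ is normalized by $M$, because a root
$\gamma+\beta$ with $\beta\in\Phi_M$ equals $s_\beta\gamma$. Put
\[ \Phi_0=\Phi_M\cap\Phi_L,\qquad\Psi=\Phi_M^\perp\cap\Phi_L,\qquad
\Xi=(\Phi_H\cap\Phi_L)\setminus\Psi. \]
Note that $\Psi=\Phi_H\cap-\Phi_H$. Let $\sigma$ be the sum of the highest roots
of the factors of $M$.

\begin{lem}\label{lem:tight}
Let $\alpha\in\Xi$. Then $(\alpha,\beta)\le0$ for all $\beta\in\Phi_M$ of positive
degree. Some $W(\Phi_0)$-conjugate of $\alpha$ has negative inner product with
$\sigma$.
\end{lem}
\begin{proof}
We have $0\le\deg s_\beta\alpha=-(\alpha,\beta)\deg\beta$. Hence the
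$\Phi_0$-antidominant conjugate of $\alpha$ is $M$-antidominant. It is not
orthogonal to $\Phi_M$, so it pairs negatively with $\sigma$.
\end{proof}

\subsubsection{Split components}
The following components $F$ of $\Phi_L$ will be called \emph{split}: all those of
type $A$, except $A_5$ for $\omega_3$ in $E_7$; and $D_5$ for $\omega_6$ in $E_8$.
In type $A$ let $a,b$ be the end nodes of $F$, and for $D_5$ let $a=b=1$. Then
$\deg\omega_a+\deg\omega_b=|\lambda|^2$, as the following entries of the inverse
Cartan matrices show.
\[
\begin{array}{c|l|l}
\lambda&\qquad E_8&\qquad E_7\\ \hline
\omega_2&A_7\colon 5+3&A_6\colon 2+\frac32\\
\omega_3&A_1\colon 7+7,\ A_6\colon 10+4&A_1\colon 3+3\\
\omega_4&A_1\colon 15+15,\ A_2\colon 10+20,\ A_4\colon 24+6&
 A_1\colon 6+6,\ A_2\colon 4+8,\ A_3\colon 9+3\\
\omega_5&A_3\colon 15+5,\ A_4\colon 8+12&A_2\colon 5+\frac52,\ A_4\colon 3+\frac92\\
\omega_6&A_2\colon 8+4,\ D_5\colon 6+6&A_1\colon 2+2\\
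\omega_7&A_1\colon 3+3&
\end{array}
\]
The weights $\omega_a,\omega_b$ restrict to dual minuscule weights of $F$. It
follows that $\lambda-W_L\omega_a=W_L\omega_b$. Both $\omega_a$ and $\omega_b$ are
shorter than $\lambda$.

\begin{lem}\label{lem:split}
Let $F$ be split. If some $\kappa\in W_L\omega_a$ is orthogonal to $\Xi$, then the
triple is realizable. This is so in particular if $\sigma\perp F$.
\end{lem}
\begin{proof}
Let $M'\supset T$ have roots $\Phi_M\cup\Psi$. Put $M_0'=M'\cap L$, and let $U$ be
the unipotent radical of $H$. Let $\kappa_1,\kappa_2$ be the $M_0'$-dominant
$W_{M_0'}$-conjugates of $\kappa$ and $\lambda-\kappa$. They are orthogonal to
$\Xi$ and non-negative on all roots of positive degree. So $(M',U,\kappa_1)$ and
$(M',U,\kappa_2)$ are triples, and they are realizable by induction. It suffices
to show that $\Tl_{M'}(\lambda)$ is a summand of
$X=\Tl_{M'}(\kappa_1)\otimes\Tl_{M'}(\kappa_2)$, since the root subgroups of $\Psi$
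act trivially on it.

The weights of $X$ in $\kappa_1+\kappa_2+\ZZ\Phi_{M_0'}$ give the $M_0'$-module
$N\otimes N^*\otimes\lambda$, where $N$ is minuscule with weights
$W_{M_0'}\kappa$. If $p\nmid\dim N$, the character $\lambda$ is a summand of this
module. Applying (T3) to the indecomposable summands of $X$, we are then done.

Suppose that $p\mid\dim N$. For $F=D_5$ this is impossible, as $\dim N$ is at most
$5$ or is even and at most $10$. So $F$ has type $A$, and a subsystem
$A_{p-1}\subset F$ lies in $\Psi$ or in $\Phi_0$. In $E_8$ this means $p=7$, and
levels are at most $6$. In $E_7$ it means $\lambda\in\{\omega_2,\omega_5\}$, and
levels are at most $3$. If $A_{p-1}\subset\Psi$, then $\Phi_M$ lies in its
orthogonal, which is $A_1$, respectively $A_2$. This contradicts (S1). If
$A_{p-1}\subset\Phi_0$, it lies in a factor of $M$ of rank $p$. This factor is
either $A_p$, with Weyl module a symmetric power of degree less than $p$, or
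$D_5$, with $m$ times a half-spin weight. In the second case
$5m^2/4\le|\lambda|^2\le15/2$, so $m\le2$. These Weyl modules are simple, a
contradiction.

Finally, if $\sigma\perp F$, then $\Xi\cap F=\emptyset$ by Lemma~\ref{lem:tight},
and any $\kappa$ will do.
\end{proof}

\subsubsection{}\label{ss:div}
Suppose that the projection of $\sigma$ to the span of $\Phi_L$ has square length
less than $2$, and that $\deg\sigma$ is divisible by the index of connection of a
split component $F$. Then the projection of $\sigma$ to the span of $F$ lies in
the root lattice of $F$ and is shorter than a root. So it vanishes, and
Lemma~\ref{lem:split} applies.

\subsubsection{Several simple factors}
Suppose that $M$ has two factors, of levels $m_1,m_2$, and put $d=m_1+m_2$. The
sum of their highest roots has square length $4$. It is thus conjugate to
$\omega_1$ in $E_8$ and to $\omega_6$ in $E_7$, which bounds $d$. One of the two
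factors has rank at most $3$.

In $E_8$, by (S1), that factor is $A_2$ of level $6$ or $A_3$ of level at least
$5$. In the second case the other factor has rank at most $4$ and level at least
$3$. So $d\ge8$. Hence either $\lambda=\omega_4$ and $d\in\{8,9,10\}$, or
$\lambda=\omega_5$ and $d=8$. In $E_7$, either one factor is $A_2$ of level $4$, or
both are $A_3$ of level at least $3$. Hence $\lambda=\omega_4$ and $d=6$.

Three factors would include two of type $A_2$, which violates these bounds. So
$d=\deg\sigma$. In all cases $4-d^2/|\lambda|^2<2$, and \S\ref{ss:div} applies.

\subsection{One simple factor}
Now $\Phi_M$ is irreducible, $\sigma=\theta$ is its highest root, and
$m=\deg\theta$. The level $m$ is at most the coefficient of $\alpha_i$ in the
highest root of $G$. We assume from now on that Lemma~\ref{lem:split} does not
apply. By \S\ref{ss:div}, the following cases remain:
\begin{enumerate}
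\item[(a)] $E_8$ with $m=3$ and $i\in\{2,3,5,7\}$, or $E_7$ with
$(i,m)=(2,2)$, $(5,2)$, $(3,3)$;
\item[(b)] $E_7$ with $(i,m)=(1,2)$, in which case $\lambda=\theta$;
\item[(c)] $E_8$ with $m=2$.
\end{enumerate}

\subsubsection{}
Consider case (a). The projection $\theta_F$ of $\theta$ to a component $F$ of
$\Phi_L$ is minuscule or zero. Its class modulo the root lattice of $F$ is $m$
times that of $\alpha_i$. Reading off this class, we find that $\theta_F=0$ if $F$
is not split, and that otherwise $\theta_F$ is a weight of the natural module or
its dual. For split $F$ we may therefore write
\[ F=\{x_s-x_t\mid1\le s\ne t\le j\},\qquad\textstyle\sum_tx_t=0,\qquad
\theta_F=x_1. \]
The class of $\alpha_i$ generates $\ZZ/j$.

\begin{lem}\label{lem:struct}
In case (a), $\Xi\cap F=\{x_t-x_1\mid t\ne1\}$ and $x_1\perp\Phi_0$ for each split
$F$. Moreover, either $\lambda_M=\theta$, or $\Phi_M=A_{p-2}$ and
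$\lambda_M=2\varpi_1+\varpi_{p-2}$ up to symmetry.
\end{lem}
\begin{proof}
Let $J$ be the $W(\Phi_0)$-orbit of the index $1$. By Lemma~\ref{lem:tight}, each
root of $\Xi\cap F$ has the form $x_t-x_s$ with $s\in J$. Here $t\notin J$, because
$\Xi\cap\Phi_M=\emptyset$. The elements of $W_L\omega_a$ project to the $x_t$ or to
the $-x_t$. As none of them is orthogonal to $\Xi$, every index occurs in a root of
$\Xi\cap F$. So $J$ is a proper subset, and $\Xi\cap F$ consists of all $x_t-x_s$
with $s\in J$ and $t\notin J$.

Suppose that $J$ contains a second index, say $2$. Then $j\ge3$. Assume that
$\theta=\delta+\delta'$ with $\delta,\delta'\in\Phi_M$ of positive degree. One of
them, say $\delta$, is orthogonal to $x_1-x_2$. For $s\in J\setminus\{1\}$ and
$t\notin J$, the root $x_t-x_s$ is orthogonal to $\theta$ and non-positive on
$\delta$ and $\delta'$, hence orthogonal to both. So $\delta\perp F$. This is
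impossible, since $\deg\delta\in\{1,2\}$ is not divisible by $j$.

Hence no such decomposition exists, which means that $\lambda_M=m\varpi$ with
$\varpi$ minuscule. Each component of $\Phi_0$ not orthogonal to $\theta$ lies in
a split component. So it has type $A$, and $\theta$ restricts to an end
fundamental weight of it. This excludes types $D$ and $E$ for $\Phi_M$, and (S3)
excludes type $A$. Therefore $J=\{1\}$.

Now let $\delta\in\Phi_M$ have positive degree. For each split $F$ we have
$(\delta,\theta_F)=\frac1j\sum_t(\delta,x_1-x_t)\ge0$. Hence
$(\delta,\theta)\ge m\deg\delta/|\lambda|^2>0$. So $\lambda_M$ is supported on the
simple roots not orthogonal to $\theta$. Also $\Phi_M\ne A_1$ by (S1), and
$\lambda_M$ is not a multiple of an end fundamental weight in type $A$ by (S3).
Thus $\lambda_M=\theta$ if $m=2$. If $m=3$, then $\Phi_M=A_n$ and
$\lambda_M=2\varpi_1+\varpi_n$ up to symmetry, and $n=p-2$ by (S5).
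\end{proof}

\subsubsection{The weight $\lambda_M=\theta$}\label{ss:adj}
The Weyl module is the Lie algebra of the simply connected group with roots
$\Phi_M$. As it is reducible, $\Phi_M=A_{p-1}$. Put $\nu=\lambda-\theta$. Then
$\nu\perp\Phi_M$ and $\Tl_M(\lambda)=\mathfrak{gl}_p\otimes\nu$. A root $\gamma$ of
$H$ has $(\nu,\gamma)\ge0$, with equality only if $\gamma\in\Phi_M^\perp$.

The system $\Phi_M\cup\Phi_M^\perp$ is the Levi subsystem $A_6A_1$ of $E_8$ or
$A_4A_2$ of $E_7$, and its simple roots are linearly independent on $\Lie T$.
Choose $h\in\Lie T$ on which the first simple root of $M$ is $1$ and the others
are $0$. Then $\mathfrak{sl}_p+kh$ is a copy of $\mathfrak{gl}_p$ in $\Lie L_\nu$,
fixed by the root subgroups of $\Phi_M^\perp$. The weights of
$\Lie L_\nu\otimes\nu$ lie in $C_{P_\nu}$, so Lemma~\ref{lem:red}(iii) applies.

\subsubsection{Level two in $E_8$}
By (S1), $\Phi_M$ is $A_6$, $A_7$, $D_5$, $D_6$ or $E_6$. We list the numbers
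occurring in (S2). For $D_n$, the weights not covered by (S4) are $2\varpi_1$,
giving $2$ and $2n$, and $\varpi_1$ plus a half-spin weight, giving $n$. For $E_6$
the numbers lie in $\{2,6,8,10,12,18\}$. For the weight $\varpi_r+\varpi_s$ of
$A_n$, with $r\le s$, they are $t(s-r+t+1)$ for $1\le t\le\min(r,n+1-s)$. Hence
$p=7$. Apart from \S\ref{ss:adj}, we are left with $\Phi_M=A_7$ and
\[ \lambda_M\in\{\varpi_1+\varpi_6,\ \varpi_2+\varpi_7,\ \varpi_2+\varpi_6\}. \]
There are two classes of subsystems $A_7$ in $E_8$.

\emph{Suppose that $M$ is a Levi subgroup.} Change the base so that $M$ is the
standard Levi subgroup omitting $\alpha_2$ and $(\lambda,\omega_2)\ge0$. Then
$\Phi_H$ consists of the roots whose coefficient of $\alpha_2$ lies in one of the
sets $\emptyset$, $\{2\}$, $\{3\}$, $\{1,2,3\}$, $\{2,3\}$. In the first four cases
$MH$ is parabolic in $M$, $D_8$, $A_8$, $E_8$ respectively. In the last case
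$c=(\lambda,\alpha_2)<0$, while $\lambda$ is non-negative on the lowest roots with
coefficient $2$ and $3$. In the basis of simple roots, these are
\[ (1,2,2,3,2,1,0,0)\quad\text{and}\quad(1,3,3,5,4,3,2,1). \]
Now $\lambda-c\omega_2$ is $\omega_1+\omega_7$, $\omega_3+\omega_8$ or
$\omega_3+\omega_7$. The first is impossible, and the others force $c=-1$. So
$\lambda=(\omega_3-\omega_2)+\omega_j$ with $j=7$ or $8$. Both summands are
minuscule for $M$ and non-negative on $\Phi_H$. Lemma~\ref{lem:red}(i) and (ii)
apply.

\emph{Suppose that $\Phi_M$ is orthogonal to a root $\nu$.} The other roots of
$E_7=\nu^\perp$ restrict to conjugates of $\varpi_4$, so integrality gives
$\lambda_M=\varpi_2+\varpi_6$. We may assume that $r=(\lambda,\nu)\ge0$. The roots
$\gamma$ with $(\gamma,\nu)=1$ span the $56$-dimensional module $Z$ of $E_7$, which
restricts to $\ext^2W\oplus\ext^2W^*$ on $\SL(W)=\SL_8$. On each summand the least
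degree is $r/2-2$. If $r<4$, then $\Phi_H\subset\{\pm\nu\}$ and
\S\ref{ss:reduced} applies. Otherwise $H=U(P_\nu)$. Twist $\ext^2Z$ so that it has
the central character of $\lambda$. It then has weights in $C_{P_\nu}$ and contains
the tilting module $\ext^2W\otimes\ext^2W^*$. Lemma~\ref{lem:red}(iii) applies.

\subsection{The weight $2\varpi_1+\varpi_n$}
It remains to treat $\Phi_M=A_5$ in $E_8$, with $p=7$ and $i\in\{2,3,5,7\}$, and
$\Phi_M=A_3$ in $E_7$, with $i=3$. It suffices to embed $S^2W\otimes W^*$, where
$W$ is the natural module.

The system $\Phi_M^\perp$ is $A_2A_1$, respectively $A_3A_1$. Let $\{\pm\eta\}$ be
its component $A_1$. The roots restricting to $\varpi_1$ span the tensor product
of the natural modules of the two components. In particular they pair with $\eta$
to $\pm1$. On each $W_M$-orbit of roots outside $\Phi_M\cup\Phi_M^\perp$, the
largest and least degrees differ by $3$. So such an orbit lies in $\Phi_H$ if and
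only if it contains a root of degree at least $3$.

\subsubsection{The weights $\omega_7$ of $E_8$ and $\omega_3$ of $E_7$}\label{ss:wedge}
The only roots of degree at least $3$ are $\theta$ and $\mu=\lambda-\theta$. Thus
$\Phi_H$ consists of $W_M\mu$ and the $\gamma\in\Phi_M^\perp$ with
$(\mu,\gamma)\ge0$. Identify $W$ with the sum of the root spaces of $W_M\mu$.
Choose the sign of $\eta$ so that $(\mu,\eta)=1$, and let $e,h,f$ be its
$\mathfrak{sl}_2$-triple. The map
\[ \phi:\g\to\ext^2\g,\qquad
\phi(y)=h\wedge[h,y]+2e\wedge[f,y]+2f\wedge[e,y] \]
commutes with $M$ and with the root subgroups of $\Phi_M^\perp$. For $x\in\End W$,
let $x_0\in\mathfrak{sl}(W)\subset\g$ be its trace-free part. Define an injective
$M$-map
\[ \iota:\End W\otimes W\to\ext^2\g,\qquad
\iota(x\otimes w)=x_0\wedge w+\frac{\tr x}{n+1}\,\phi(w). \]
Its image is fixed by $U_\gamma$ for $\gamma\in\Phi_H\cap\Phi_M^\perp$. An element
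$w'\in W$ commutes with $w$, $e$ and $[f,w]$, and $[h,w']=w'$. Therefore
\[ w'\cdot\iota(x\otimes w)=-x(w')\wedge w. \]
This vanishes on $S^2W\otimes W^*\subset\End W\otimes W$. A root subgroup acts on
$\ext^2\g$ by a polynomial of degree at most $3<p$, so it fixes every vector
killed by its Lie algebra. Hence the triple is realized in $\ext^2\g$.

\subsubsection{The weights $\omega_3$ and $\omega_5$ of $E_8$}
Let $F=A_{j-1}$ be the component of $\Phi_L$ containing $\alpha_8$, so $j=7$ or
$4$. The orbit $W_L\omega_8$ consists of roots $\nu_1,\dots,\nu_j$ of degree $4$,
respectively $5$. Integrality of $(\nu_t,\theta)$ shows that they can be numbered
so that $\nu_t$ projects to $-x_t$. Then $(\nu_1,\theta)=0$, and $(\nu_t,\theta)=1$
for $t\ne1$. Each $\nu_t$ is non-negative on the roots of positive degree.

By Lemma~\ref{lem:struct}, the root $\nu=\nu_1$ is orthogonal to $\Phi_0$. Being
$M$-dominant and orthogonal to $\theta$, it is orthogonal to $\Phi_M$. It is also
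non-negative on $\Xi$ and zero on $\Psi$. So $M\subset L_\nu$ and $H\subset P_\nu$.
We may choose the base so that $\nu=\omega_8$ and still $\lambda=\omega_i$. By
Lemma~\ref{lem:red}(iii), it suffices to realize $(M,H\cap L_\nu,\lambda)$ in an
$L_\nu$-module all of whose weights are $\le\lambda$ in the order of $L_\nu$. The
derived group of $L_\nu$ is $E_7$.

If $i=3$, then $\lambda$ restricts to the weight $\omega_3=\theta+\mu$ of $E_7$. We
have $(\mu,\eta)=\pm1$ and $\mu\perp\nu$, so $\nu\ne\pm\eta$, and $\eta$ is a root
of $E_7$. The computation of \S\ref{ss:wedge} applies unchanged, and realizes the
triple in $\ext^2\mathfrak e_7\otimes2\nu$.

If $i=5$, then $\lambda=\nu+\nu_2+\nu_3+\nu_4$. The system $\Phi_0=A_3$ is
orthogonal to $x_1$, so it lies in the other component of $\Phi_L$. Hence
$\nu_2,\nu_3,\nu_4$ are $M$-dominant of level $1$, and we may assume that they
restrict to $\varpi_1,\varpi_1,\varpi_5$. Let $N_t$ be the sum of the root spaces
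of $W_M\nu_t$. It lies in the $56$-dimensional $L_\nu$-module $Z$ spanned by the
root spaces with $(\gamma,\nu)=1$. By Lemma~\ref{lem:struct}, the only roots of
$H\cap L_\nu$ in $F$ are $\pm(\nu_2-\nu_3)$. The other root subgroups of
$H\cap L_\nu$ fix each $N_t$ pointwise. The group $\SL_2$ of $\nu_2-\nu_3$ fixes
$N_4$ and $S^2W\subset N_2\wedge N_3$. So
$S^2W\otimes W^*\subset N_2\wedge N_3\wedge N_4$ realizes the triple in
$\ext^3Z\otimes\nu$.

\subsubsection{The weight $\omega_2$ of $E_8$}
Here $F=\Phi_L=A_7$, and the roots of degree at least $3$ are the
$\theta_t=\theta-x_1+x_t$. By Lemma~\ref{lem:struct}, we may assume that
$W(\Phi_0)$ permutes the indices $3,4,5,6$. The simple root $\beta$ of $M$ of
degree $1$ projects to a sum of three of the $x_t$. One of them is $x_1$, by
Lemma~\ref{lem:tight}. Exactly one has index in $\{3,4,5,6\}$, because $\beta$ is
joined to an end node of $\Phi_0$. So we may take this sum to be $x_1+x_2+x_3$.

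The chain of roots
\[ \theta-\beta-x_8+x_3,\quad x_8-x_7,\quad\dots,\quad x_4-x_3,\quad\beta \]
is a base for a subgroup $\hat M\supset M$ of type $A_7$, on which $\lambda$
restricts to $2\varpi_1+\varpi_7$. Its natural module is $\hat W=W\oplus k^2$, where
$k^2$ is the natural module for $x_8-x_7$. Define $\hat H$ from $\hat M$ as $H$ was
defined from $M$. By (S5) and Lemma~\ref{lem:red}(ii), the triple
$(\hat M,\hat H,\lambda)$ is realizable.

The roots $x_2-x_1$ and $x_3-x_1$ have degree $0$ and restrict to $-\varpi_1$ and
$-\varpi_6$ on $\hat M$. So their $W_{\hat M}$-orbits, of sizes $8$ and $28$, lie in
$\Phi_{\hat H}$. These orbits contain all $\theta_t=s_\theta(x_t-x_1)$ with $t\ne1$.
They also contain two roots and one root of $\Phi_M^\perp$ respectively, of
positive degree. These three roots, their negatives and $\pm(x_8-x_7)$ exhaust
$\Phi_M^\perp$. Hence $\Phi_H\subset\Phi_{\hat H}\cup\{\pm(x_8-x_7)\}$.

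The projection $S^2\hat W\otimes\hat W^*\to\Delta_{\hat M}(\lambda)$ is injective on
$S^2W\otimes W^*$, and the image of this subspace is fixed by $\SL(k^2)$. So
$(M,H,\lambda)$ is realizable. This completes the proof of
Theorem~\ref{thm:real}.\qed

\section{Failure of normality in bad characteristic}\label{sect:bad}

Let $G$ be of type $E_8$. For $p=2,3,5$ we give a subgroup $K=M\ltimes U$, with $M$
a Levi subgroup of $G$, and a uniserial $M$-module $X$ of length $3$ with weights
in $C$. For a $G$-module $V$, let $V'$ be the summand of $V^U$ whose weights are
congruent to those of $X$ modulo $\ZZ\Phi_M$. We show that $V'$ always has Loewy
length at most $2$. Then $X$ is not a subquotient of any $V^U$, so $\ov M$ is not
normal, by \S\ref{ss:renner} and Lemma~\ref{lem:tann}.

\subsection{Characteristics $2$ and $3$}
Let $\nu=\omega_8$, and choose $\Phi_M=A_{p-1}$ inside $\Phi_{L_\nu}=E_7$. The roots
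of $E_7$ orthogonal to $\Phi_M$ form a Levi subsystem $\Psi$, of type $D_6$ or
$A_5$. Let $R$ be the semisimple group with roots $\Psi$. Let $U$ be the product
of $U(P_\nu)$ and a $T$-stable maximal unipotent subgroup of $R$. Take
$X=\mathfrak{gl}_p\otimes\nu$.

The weights of $V'$ are orthogonal to $\Psi$, so $R$ fixes $V'$. Also $V'$ lies in
the summand $N$ of $V^{U(P_\nu)}$ whose weights pair with $\nu$ to $2$. The only
$G$-dominant weights of this kind are $\omega_1$ and $\omega_8$. Hence the weights of
$E_7$ on $N$ are roots or zero.

Let $\mathfrak e$ be the Lie algebra of the adjoint group of type $E_7$. It is the
dual Weyl module for the highest root. Frobenius reciprocity gives an $E_7$-map
$N\to\mathfrak e^{\oplus r}$ that is injective on that weight space. So $E_7$ acts
trivially on its kernel. The image of $V'$ lies in $\mathfrak s^{\oplus r}$, where
$\mathfrak s$ is the sum of the root spaces of $M$ and of
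$\Hom(\ZZ\Phi_{L_\nu}/\ZZ\Psi,k)$. The latter space has dimension $p-1$. It contains
the simple coroots of $M$, which are linearly independent in $\mathfrak e$. So
$\mathfrak s=\mathfrak{sl}_p$, which is simple as a module modulo its centre. Thus
$V'$ is an extension of a semisimple module by one on which $\SL_p$ acts trivially.
It has Loewy length at most $2$.

\subsection{Characteristic $5$}

\subsubsection{Coordinates}
Let $L=L_{\omega_2}=\GL(Y)/\mu_3$, where $Y=k^8$ has basis $e_1,\dots,e_8$. The
weights of $G$ are the $x\in\ZZ^8$ for which $n(x)=\frac13\sum x_i$ is an integer.
The inner product is $\sum x_iy_i-n(x)n(y)$. The function $n$ grades $\g$, with
\[ \g_1=\ext^3Y,\qquad\g_2=\ext^6Y,\qquad\g_3=Y\otimes\det. \]
We write $e_{ijl}\in\g_1$ for $e_i\wedge e_j\wedge e_l$. Let $\hat U$ be the
subgroup with Lie algebra $\g_2+\g_3$ generated by root subgroups. Let $Y_1$ and
$Y_2$ be spanned by $e_1,\dots,e_4$ and $e_5,\dots,e_8$.

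Put $M=T\cdot\SL(Y_1)$. Let $U$ be generated by $\hat U$, the four root subgroups of
$\ext^3Y_2$, and the upper unitriangular subgroup of $\SL(Y_2)$. Take
\[ X=Y_1\otimes S^2Y_1^*\otimes{\det}^2, \]
where $\det$ is the determinant of $Y$. Its highest weight $(3,2,2,0,2,2,2,2)$ lies
in $C$. It is tilting, with Weyl factors of dimensions $36$ and $4$. The natural
composite $Y_1^*\to Y_1\otimes S^2Y_1^*\to Y_1^*$ is $5=0$. So $X$ is
indecomposable, and it is uniserial with factors of dimensions $4,32,4$.

\subsubsection{The invariants of $\hat U$}
Let $V_n$ be the part of $V^{\hat U}$ of degree $n$. It is an $L$-module. Pairing
with the roots of $\hat U$ shows that its weights satisfy
\begin{equation}\label{eq:ineq}
x_i\ge0,\qquad x_i+x_j\le n\quad(i\ne j).
\end{equation}
The elements of $\g_1$ commute on $V^{\hat U}$, so they give an $L$-map
$S^3\g_1\otimes V_5\to V_8$. Let $\Theta$ be its composite with the projection onto
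the linkage class of $(3^8)=\det^3$.

By \eqref{eq:ineq}, the dominant weights of $V_5$ are among
\[ a=(3,2^6,0),\qquad b=(3,2^5,1,1),\qquad c=(2^7,1). \]
The numbers in (S2) for these pairs are $2,7,9$, so no two are linked. Hence
$V_5=V_a\oplus V_b\oplus V_c$, where $V_\kappa$ is a sum of copies of the simple Weyl
module $Z_\kappa$. We have $Y\otimes S^2Y^*\otimes\det^2=Z_a\oplus Z_c$ and
$Y\otimes\ext^2Y^*\otimes\det^2=Z_b\oplus Z_c$.

The module $S^3\g_1$ is a summand of $\g_1^{\otimes3}$, so it is tilting. By a
classical plethysm, its Weyl factors have highest weights $(3^3)$, $(3,2^2,1^2)$,
$(2^3,1^3)$ and $(3,1^6)$, each once. (Their dimensions are $14112$, $15120$, $1344$
and $280$.) Therefore
\begin{equation}\label{eq:hom}
\dim\Hom_L(S^3\g_1\otimes Z_\kappa,{\det}^3)=1,\ 0,\ 0
\quad\text{for }\kappa=a,\ b,\ c.
\end{equation}
For $\kappa=a$, this space is spanned by the map $\Theta_0$ induced by
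\[ \omega^3\otimes v\otimes\xi\xi'\mapsto
v\wedge\iota_\xi\omega\wedge\iota_{\xi'}\omega\wedge\omega
\qquad(\omega\in\ext^3Y,\ v\in Y,\ \xi,\xi'\in Y^*), \]
where $\iota_\xi$ is contraction. Take $\omega=re_{123}+se_{248}+te_{567}$,
$v=e_1$, $\xi=e_1^*$ and $\xi'=e_2^*$. The right side is
$\pm rst\,e_1\wedge\dots\wedge e_8$, so
\begin{equation}\label{eq:nonzero}
\Theta_0(e_{123}e_{248}e_{567}\otimes e_1\otimes e_1^*e_2^*)\ne0.
\end{equation}

\begin{lem}\label{lem:bc}
$\Theta$ vanishes on $S^3\g_1\otimes(V_b\oplus V_c)$.
\end{lem}
\begin{proof}
Let $Z\subset V_5$ be simple, with highest vector $y$ of weight $b$ or $c$. Suppose
that $\Theta(S^3\g_1\otimes Z)$ has a simple quotient, of highest weight $x$. The
subspace $S^3\g_1\otimes y$ generates $S^3\g_1\otimes Z$ under the negative Borel
subgroup. So some vector $e_Ie_Je_{J'}y$ of weight $x$ is nonzero. In particular
$x_8\ge1$.

Put $s=x-(3^8)+(7,6,\dots,0)$. This is a strictly decreasing sequence with sum $28$,
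with $s_8\ge-2$, and with $s_1+s_2\le15$ by \eqref{eq:ineq}. By linkage its residues
modulo $5$ are $0,0,1,1,2,2,3,4$. So some entry with residue $2$ is at least $7$,
and some entry with residue $1$ is at least $6$. This forces $s_1\le8$. Hence the
entries are $0,1,2,5,6,7$ together with $\{3,4\}$ or $\{8,-1\}$. That is, $x=(3^8)$
or $x=(4^4,2^4)$.

The first case contradicts \eqref{eq:hom}. In the second case one of the three
index sets, say $I$, contains $8$. Then $e_Je_{J'}y\in V_7$ has a weight with two
coordinates equal to $4$. By \eqref{eq:ineq} it is zero, a contradiction.
\end{proof}

\begin{lem}\label{lem:a}
Write $V_a=Z_a\otimes E$. On $S^3\g_1\otimes V_a$, the map $\Theta$ is the composite
of $\Theta_0\otimes\mathrm{id}_E$ and an embedding $\det^3\otimes E\to V_8$.
\end{lem}
\begin{proof}
Let $0\ne y\in V_a$ have weight $a$. The roots orthogonal to $a$ form a system
$A_7$. It is generated by the positive roots of $L$ in the coordinates $2,\dots,7$
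and the roots $(0,0,1^6)$ and $(1^7,2)$ of $\hat U$. Their root subgroups fix $y$,
so the derived group of $L_a$ fixes $y$. The root subgroup of $(1,-1,0^6)$ also
fixes $y$. This root pairs with $a$ to $1$, so the $L_a$-conjugates of its root
subgroup generate $U(P_a)$.

Thus $y$ is a highest weight vector for some Borel subgroup of $G$. The weights of
the $G$-module that it generates have square length at most $|a|^2=8$. The only
such weight with $n=8$ is $(3^8)$, which is extremal. The roots of $e_{238}$,
$e_{458}$, $e_{678}$ are mutually orthogonal and pair with $a$ to $-1$. So
$e_{238}e_{458}e_{678}y\ne0$.

Hence $S^3\g_1$ maps each simple submodule of $V_a$ onto a copy of $\det^3$. The
lemma follows from \eqref{eq:hom}.
\end{proof}

\subsubsection{End of the proof}
For an $L$-module $Z$, let $Z^\circ$ be the space of $\SL(Y_2)$-fixed vectors whose
weights have $x_5=\dots=x_8=2$. We have
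$V'\subset V_a^\circ\oplus V_b^\circ\oplus V_c^\circ$. Omitting the twist by $\det^2$,
\[ (Z_b\oplus Z_c)^\circ=(Y_1\otimes\ext^2Y_1^*)\oplus Y_1^*,\qquad
(Z_a\oplus Z_c)^\circ=X\oplus Y_1^*. \]
The first module is semisimple, since the only number in (S2) for it is $3$. So
$V_b^\circ\oplus V_c^\circ$ is semisimple. In the second module, $Z_c^\circ$ is
$\mathrm{id}_Y\cdot Y_1^*$, which meets $X$ trivially. So $Z_a^\circ\cong X$ and
$V_a^\circ=X\otimes E$.

Let $\vartheta$ be the functional $\Theta_0(e_{123}e_{248}e_{567}\otimes-)$ on $X$.
It is nonzero by \eqref{eq:nonzero}. So the largest $M$-submodule $X_0$ of
$\ker\vartheta$ is proper, and it has length at most $2$.

Since $e_{567}\in\Lie U$, we have $\Theta(e_{123}e_{248}e_{567}\otimes z)=0$ for all
$z\in V'$. By Lemmas~\ref{lem:bc} and \ref{lem:a}, the projection of $V'$ to
$X\otimes E$ lies in $\ker\vartheta\otimes E$. Being $M$-stable, it lies in
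$X_0\otimes E$. Hence $V'$ has Loewy length at most $2$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{Do2}

\bibitem[AT]{AT} I.~V.~Arzhantsev and D.~A.~Timashev, \emph{On the canonical
embeddings of certain homogeneous spaces}, Amer. Math. Soc. Transl. Ser.~2
\textbf{213} (2005), 63--83; arXiv:math/0308201.

\bibitem[Do1]{Do1} S.~Donkin, \emph{Rational representations of algebraic groups},
Lecture Notes in Math. 1140, Springer, 1985.

\bibitem[Do2]{Do2} S.~Donkin, \emph{On tilting modules for algebraic groups},
Math. Z. \textbf{212} (1993), 39--60.

\bibitem[Gr]{Gr} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant
theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HM]{HM} C.~Hague and G.~McNinch, \emph{Some good-filtration subgroups of
simple algebraic groups}, J. Pure Appl. Algebra \textbf{217} (2013);
arXiv:1205.1719.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second
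ed., Amer. Math. Soc., 2003.

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Steinberg modules and Donkin pairs},
Transform. Groups \textbf{6} (2001), 87--98.

\bibitem[Ke]{Ke} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math.
\textbf{108} (1978), 299--316.

\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the
instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[Re]{Re} L.~E.~Renner, \emph{Linear algebraic monoids}, Encyclopaedia Math.
Sci. 134, Springer, 2005.

\bibitem[Su]{Su} A.~A.~Sukhanov, \emph{Description of the observable subgroups of
linear algebraic groups}, Math. USSR-Sb. \textbf{65} (1990), 97--108.

\bibitem[Wa]{Wa} J.~Wang, \emph{On the reductive monoid associated to a parabolic
subgroup}, J. Lie Theory \textbf{27} (2017); arXiv:1602.07233.

\end{thebibliography}

\end{document}
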